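# A short proof of the GIT criterion for degenerations of Hilbert schemes of points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gulbrandsen, Halle and Hulek obtained projective degenerations of Hilbert schemes of points as torus quotients of the Hilbert scheme of an expanded degeneration. We give a short proof of their description of the stable locus. That description is equivalent to two inequalities for each factor of the torus, and one degree count shows that these inequalities control the signs of the terms in the Hilbert–Mumford weight. The count needs only $\ell\ge n$, in place of $\ell>2n^2$, for the twist of the polarization. We then deduce projectivity of the quotient and identify the quotient stack directly with the Li–Wu stack.

---

When a smooth variety degenerates to a normal crossing union, its Hilbert scheme of points becomes hard to control near subschemes that meet the double locus. Li's expanded degenerations [Li01] avoid such subschemes by inserting chains of ruled components, and Li and Wu [LW] used them to build a proper Deligne–Mumford stack. Gulbrandsen, Halle and Hulek [GHH19] showed that, for $n$ points, this stack is a GIT quotient by an $n$-dimensional torus, so that its coarse space is projective. Their central result is the determination of the stable locus.

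The proof in [GHH19] first locates the limit of each point under each one-parameter subgroup. It then splits the weight of a subscheme into a bounded and a combinatorial part, and studies the latter as a function of the type of the fibre and the distribution of the points. The same analysis is applied to symmetric products in [GHHZ, §3]. Halle, Hulek and Zhang [HHZ] later explained, through relative variation of GIT, why stability depends only on the underlying cycle. Nagai [Nag] computed the quotient of the $n$-fold self-product of the local model by toric methods.

In this paper we treat the factors of the torus one at a time. The construction, the linearization and the three theorems below are those of [GHH19]. From that paper we also take three ideas: the use of the numerical criterion, the use of monomial bases to control nilpotents, and the relabelling of a fibre by its numerical support. A splitting into $n$ factors is already visible in Nagai's polytope [Nag, §3.3], and our inequalities are analogous to the classical ones for points on $\mathbb P^1$ [MFK]. None of the lemmas of [GHH19] is assumed.

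### 0.1. The main results

Let $X\to C$ be a projective simple degeneration over an affine curve, of any relative dimension, with a bipartite orientation of the dual graph of $X_0$. The torus $G[n]$ acts on the expanded degeneration $X[n]\to C[n]$, and hence on
$$\mathbf H^n=\operatorname{Hilb}^n(X[n]/C[n]).$$
This scheme carries linearized line bundles $\mathscr M_\ell$, which are ample for $\ell\gg0$. All definitions are recalled in Section 1.

Let $Z$ be a subscheme of length $n$ of a fibre $X[n]_q$, and let $a_1<\dots<a_r$ index those coordinates $t_1,\dots,t_{n+1}$ of $C[n]$ which vanish at $q$. The fibre is a chain $\Delta^0\cup\dots\cup\Delta^r$. One says that $Z$ has *smooth support* if it avoids all $\Delta^{j-1}\cap\Delta^j$. In that case its *numerical support* $\mathbf v(Z)$ lists the lengths of $Z$ on $\Delta^0,\dots,\Delta^r$. With $a_0=1$ and $a_{r+1}=n+1$, put
$$\mathbf v_{\mathbf a}=(a_1-a_0,\dots,a_{r+1}-a_r).$$

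**Theorem 0.1.** *Let $\ell\ge n$ be such that $\mathscr M_\ell$ is ample. For $[Z]\in\mathbf H^n$ the following are equivalent:*

1. *$[Z]$ is stable with respect to $\mathscr M_\ell$;*
2. *$[Z]$ is semi-stable with respect to $\mathscr M_\ell$;*
3. *$Z$ has smooth support and $\mathbf v(Z)=\mathbf v_{\mathbf a}$.*

This contains [GHH19, Thm. 0.1], where $\ell\gg 2n^2$. Write $\mathbf H^n_{\rm GIT}$ for the stable locus, and form the GIT quotient and the stack quotient
$$I^n_{X/C}=\mathbf H^n_{\rm GIT}/G[n],\qquad \mathcal I^n_{X/C}=[\mathbf H^n_{\rm GIT}/G[n]].$$

**Theorem 0.2.** *The stack $\mathcal I^n_{X/C}$ is Deligne–Mumford, of finite type and proper over $C$. Its coarse moduli space is $I^n_{X/C}$, which is projective over $C$.*

**Theorem 0.3.** *The natural morphism from $\mathcal I^n_{X/C}$ to the Li–Wu stack $\mathcal I^n_{\mathfrak X/\mathfrak C}$ is an isomorphism.*

The idea is as follows. The family $X[n]$ lies in a product of $n$ projective line bundles, with coordinates $(u_k:v_k)$. Condition (3) turns out to say that, for each $k$,

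> fewer than $k$ points of $Z$ lie on $u_k=0$, and fewer than $n+1-k$ lie on $v_k=0$.

These two thresholds determine the sign of the $k$-th term of the weight, whatever the scheme structure of $Z$. If all the inequalities hold, every nonzero term is positive. If one fails, a single coordinate subgroup of the torus destabilizes $Z$.

The argument therefore needs no classification of limit points, no decomposition of the weight, and no weight formulas in terms of numerical supports. Subschemes meeting the double locus need no separate treatment. For Theorem 0.3 we compare families and their isomorphisms directly, which replaces the verification that the morphism is representable and étale.

### 0.2. Organization of the paper

Section 1 recalls the equations of $X[n]$, its fibres and its linearization. Section 2 contains the proof of Theorem 0.1. Theorems 0.2 and 0.3 are proved in Section 3, and Section 4 illustrates the argument for two points.

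### 0.3. Notation

The ground field $\Bbbk$ is algebraically closed of characteristic zero, and $[n]=\{1,\dots,n\}$. Points are closed unless they are called geometric. Points of a finite scheme are counted with multiplicity. A section $e$ of a linearized sheaf has *weight* $\chi$ if $\sigma^*e=\chi(\sigma)e$ for all group elements $\sigma$.

## 1. Expanded degenerations

### 1.1. The family $X[n]\to C[n]$

Let $C$ be a smooth connected affine curve, with an étale map $t\colon C\to\mathbb A^1$ vanishing at a single point $0$. Let $X\to C$ be a projective *simple degeneration*. This means that $X$ is smooth, the map is flat and is smooth outside $X_0$, and $X_0$ has normal crossings with smooth singular locus $D$.

A bipartite orientation of the dual graph gives a decomposition $X_0=Y^-\cup Y^+$ into sources and sinks. Both $Y^\pm$ are smooth, possibly disconnected, and $D=Y^-\cap Y^+$. Put $\mathscr N=\mathscr O_X(Y^-)$ and write $t=xy$, where $y\in H^0(\mathscr N)$ defines $Y^-$ and $x\in H^0(\mathscr N^{-1})$ defines $Y^+$.

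Let $C[n]=C\times_{\mathbb A^1}\mathbb A^{n+1}$, where $t=t_1\cdots t_{n+1}$. Over $X\times_CC[n]$, take the fibre product of $n$ copies of $\mathbb P(\mathscr N^{-1}\oplus\mathscr O)$, with homogeneous coordinates $(u_k:v_k)$ for $k\in[n]$. Wherever $\mathscr N$ is trivialized, this is just the product with $(\mathbb P^1)^n$. Set
$$(u_0,v_0)=(1,x),\qquad (u_{n+1},v_{n+1})=(y,1).$$
The *expanded degeneration* $X[n]$ is the closed subscheme given by Wu's equations [Wu]
$$u_iv_{i-1}=t_i\,v_iu_{i-1}\qquad(1\le i\le n+1).\tag{1.1}$$

To recover the recursive definition used in [GHH19], replace $t_n$ by $t_nt_{n+1}$ in $X[n-1]$. The last equation becomes $yv_{n-1}=t_nt_{n+1}u_{n-1}$, and one blows up $y=t_{n+1}=0$, so that $(u_n:v_n)=(y:t_{n+1})$. Where $u_{n-1}\neq0$, this is the usual small resolution of a quadric cone. Where $v_{n-1}\ne0$, the centre is Cartier and $(u_n:v_n)=(t_nu_{n-1}:v_{n-1})$. In both charts the last equation is replaced by the last two of (1.1).

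The torus
$$G[n]=\{\sigma\in\mathbb G_m^{n+1}\mid\sigma_1\cdots\sigma_{n+1}=1\}$$
has coordinates $\tau_k=\sigma_1\cdots\sigma_k$ for $k\in[n]$. It acts trivially on $X$, and on $X[n]\to C[n]$ by
$$t_i\mapsto\sigma_it_i,\qquad (u_k:v_k)\mapsto(\tau_ku_k:v_k).\tag{1.2}$$
Over $C\setminus\{0\}$, the scheme $C[n]$ is a trivial $G[n]$-torsor and $X[n]=X\times_CC[n]$.

### 1.2. Standard embeddings and fibres

Let $I\subset[n+1]$ have $r\ge1$ elements. The *standard embedding* $\iota_I\colon C[r-1]\to C[n]$ places the coordinates, in order, in the positions $I$, and fills the other positions with $1$. The same rule defines $\iota_I\colon G[r-1]\to G[n]$.

When $t_i$ is invertible, the $i$-th equation of (1.1) reads
$$(u_i:v_i)=(t_iu_{i-1}:v_{i-1}).\tag{1.3}$$
Dropping repeated coordinates therefore identifies $\iota_I^*X[n]$ with $X[r-1]$. These identifications respect the torus actions, the projections to $X$, and composition of standard embeddings.

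**Lemma 1.1.** *Let $I=\{a_1<\dots<a_r\}\neq\emptyset$ index the coordinates vanishing at $q\in C[n]$. Then $X[n]_q\cong X[r-1]_0$ is a normal crossing chain $\Delta^0\cup\dots\cup\Delta^r$. Its ends are $Y^-$ and $Y^+$, and its inner members are $\mathbb P^1$-bundles over $D$. For $a=a_j$ we have, as subsets of the fibre,*
$$\{u_a=0\}=\Delta^0\cup\dots\cup\Delta^{j-1},\qquad \{v_{a-1}=0\}=\Delta^j\cup\dots\cup\Delta^r.\tag{1.4}$$

*Proof.* The point $q$ is a translate of $\iota_I(0)$, so we may work on $X[r-1]_0$, with $a_j=j$. The equations are then $u_iv_{i-1}=0$. Define
$$\Delta^j=\{v_i=0\text{ for }i<j,\quad u_i=0\text{ for }i>j\}.$$
Given a point $P$, let $j$ be the last index with $u_j(P)\ne0$. Then $v_{j-1}(P)=0$, hence $u_{j-1}(P)\ne0$, and so on down the chain. Thus $P\in\Delta^j$.

Since $v_0=x$ and $u_r=y$, the $\Delta^j$ are as described. As $u_i$ and $v_i$ have no common zero, only consecutive members meet, and (1.4) follows. Near $\Delta^{j-1}\cap\Delta^j$ the fibre is the normal crossing $u_jv_{j-1}=0$. ∎

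If $I=\emptyset$, we let $\Delta^0$ be the whole fibre. On $X[m]_0$, the coordinate $\tau_j$ scales the fibres of $\Delta^j\to D$ and acts trivially on the other members of the chain.

### 1.3. Linearization

Let $\mathscr O_k(1)$ be the tautological bundle of the $k$-th factor, and put
$$\mathscr L=\mathscr A\otimes\bigotimes_{k=1}^n\mathscr O_k(n+1).$$
Here $\mathscr A$ is pulled back from $X$, with the trivial linearization, and is chosen to make $\mathscr L$ ample. A high power of an ample bundle on $X$ will do. This factor is not written out in [GHH19], and it has no effect on weights.

The linearization of [GHH19] assigns to $u_k$ and $v_k$ the fractional weights $\tau_k^{k/(n+1)}$ and $\tau_k^{k/(n+1)-1}$. Explicitly, let $U\subset X$ be an open set on which $\mathscr N$ and $\mathscr A$ are trivialized. For $g\in\mathscr O(U)$, the section
$$g\prod_{k=1}^n u_k^{(n+1)\ell-j_k}v_k^{j_k}\quad\text{of }\mathscr L^\ell\text{ has weight}\quad\prod_{k=1}^n\tau_k^{\,k\ell-j_k}.\tag{1.5}$$

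Finally, $\mathscr M_\ell$ is the determinant of the direct image of $\mathscr L^\ell$ from the universal subscheme to $\mathbf H^n$. Its fibre at $[Z]$ is $\bigwedge^nH^0(Z,\mathscr L^\ell)$. It inherits a linearization, and it is ample for $\ell\gg0$ by [HL, Prop. 2.2.5].

## 2. GIT-analysis

### 2.1. Relative GIT

Let $Y\to\operatorname{Spec}R$ be a projective morphism of $\Bbbk$-schemes of finite type, equivariant for a torus $G$. Let $\mathscr M$ be an ample linearized line bundle on $Y$.

For a one-parameter subgroup $\lambda$ and a point $p$, the limit $p_0=\lim_{\tau\to0}\lambda(\tau)p$ exists exactly when the image of $p$ has a limit in $\operatorname{Spec}R$. In that case $\mu(\lambda,p)$ is the integer $\mu$ such that a generator of the fibre of $\mathscr M$ at $p_0$ has weight $\tau^{-\mu}$. Otherwise $\mu(\lambda,p)=\infty$. We use the following form of the Hilbert–Mumford criterion.

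**Proposition 2.1** ([GHH15, Cor. 1.1]). *Semi-stability of $p$ is equivalent to $\mu(\lambda,p)\ge0$ for all $\lambda$. Stability of $p$ is equivalent to $\mu(\lambda,p)>0$ for all nontrivial $\lambda$.*

For $\mathbf s\in\mathbb Z^n$, let $\lambda_{\mathbf s}$ be the one-parameter subgroup of $G[n]$ given by $\tau_k=\tau^{s_k}$.

### 2.2. Balanced subschemes

For $[Z]\in\mathbf H^n$ and $0\le k\le n+1$, let $\alpha_k(Z)$ be the number of points of $Z$ with $u_k=0$, and $\beta_k(Z)$ the number with $v_k=0$. Each point $P$ counts with its full multiplicity $\dim\mathscr O_{Z,P}$. We have $\alpha_0=\beta_{n+1}=0$, and (1.3) gives
$$t_i\ne0\quad\Longrightarrow\quad\alpha_{i-1}=\alpha_i\ \text{ and }\ \beta_{i-1}=\beta_i.\tag{2.1}$$

**Definition 2.2.** Let $k\in[n]$. We say that $Z$ *leans left* at $k$ if $\alpha_k\ge k$, and that it *leans right* at $k$ if $\beta_k\ge n+1-k$. It is *balanced* if it leans in neither direction at any $k$.

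**Lemma 2.3.** *A subscheme $Z$ is balanced if and only if it has smooth support and $\mathbf v(Z)=\mathbf v_{\mathbf a}$.*

*Proof.* Let $I=\{a_1,\dots,a_r\}$. By (1.4), for $a=a_j$ we have $\alpha_a+\beta_{a-1}\ge n$, with equality exactly when $Z$ avoids $\Delta^{j-1}\cap\Delta^j$. Taking partial sums of $\mathbf v(Z)$, we see that the second condition of the lemma is equivalent to
$$\alpha_a=a-1\quad\text{and}\quad\beta_{a-1}=n+1-a\qquad\text{for all }a\in I.\tag{2.2}$$

If $Z$ is balanced, then $\alpha_a\le a-1$ and $\beta_{a-1}\le n+1-a$. (The bounds $\alpha_{n+1}\le n$ and $\beta_0\le n$ are automatic.) The right hand sides add up to $n$, so both inequalities are equalities.

Conversely, assume (2.2). By (2.1), the sequence $\alpha_k$ starts from $\alpha_0=0$ and can change only at an index $a\in I$, where it takes the value $a-1$. Hence $\alpha_k\le k-1$ for $k\in[n]$. Descending from $\beta_{n+1}=0$ gives $\beta_k\le n-k$ in the same way. ∎

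### 2.3. The signs of the weights

The next lemma is the only weight computation we need.

**Lemma 2.4.** *Let $\ell\ge n$, and suppose that $\lambda_{\mathbf s}$ fixes $[Z]\in\mathbf H^n$. Then, with respect to $\mathscr M_\ell$,*
$$\mu(\lambda_{\mathbf s},Z)=\sum_{k=1}^nw_ks_k,$$
*where $w_k>0$ if $Z$ leans left at $k$, and $w_k<0$ if $Z$ leans right at $k$.*

*Proof.* Let $P\in Z$, and choose an affine neighbourhood $U$ of its image in $X$ as in (1.5). Put $z_k=u_k/v_k$ if $v_k(P)\ne0$, and $z_k=v_k/u_k$ otherwise. The $z_k$ generate $\mathscr O_{Z,P}$ as an $\mathscr O(U)$-algebra, and $(z_k-z_k(P))^n=0$ in this ring. So $\mathscr O_{Z,P}$ has a basis of elements
$$g\prod_k z_k^{e_k},\qquad g\in\mathscr O(U),\quad 0\le e_k<n\le\ell.$$

Multiply by the local generator of $\mathscr L^\ell$ formed from the $(n+1)\ell$-th powers of the denominators of the $z_k$. Doing this for every $P$ gives a basis of $H^0(Z,\mathscr L^\ell)$. Each of its $n$ members is supported at one point $P$, where it has the form (1.5) with nonnegative exponents. Since $(n+1)\ell-e_k>n\ell$,

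* the exponent of $v_k$ exceeds $n\ell$ if $u_k(P)=0$;
* the exponent of $u_k$ exceeds $n\ell$ if $v_k(P)=0$.

The connected group $\mathbb G_m$ fixes each $P$, so this is a basis of eigenvectors. Let $J_k$ be the sum of the exponents of $v_k$ over the basis. By (1.5), the formula for $\mu$ holds with
$$w_k=J_k-kn\ell.$$
If $\alpha_k\ge k$, the first bound gives $J_k>kn\ell$. If $\beta_k\ge n+1-k$, the second gives $n(n+1)\ell-J_k>(n+1-k)n\ell$, that is, $J_k<kn\ell$. ∎

### 2.4. The semi-stable locus

In view of Lemma 2.3, the following statement proves Theorem 0.1.

**Theorem 2.5.** *Let $\ell\ge n$ be such that $\mathscr M_\ell$ is ample. If $Z$ is balanced, then $[Z]$ is stable. Otherwise $[Z]$ is not semi-stable.*

*Proof.* Whenever $Z_0=\lim\lambda_{\mathbf s}(\tau)Z$ exists, it is fixed by $\lambda_{\mathbf s}$. Thus $\mu(\lambda_{\mathbf s},Z)=\sum w_ks_k$, with $w_k$ given by Lemma 2.4 for $Z_0$. By flatness, the points of $Z_0$, with their multiplicities, are the limits of the points of $Z$.

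Suppose that $Z$ is balanced and that the limit exists. If $s_k>0$, then by (1.2) every point with $v_k\ne0$ tends to $u_k=0$. Hence
$$\alpha_k(Z_0)=n-\beta_k(Z)\ge k,$$
and $w_k>0$. If $s_k<0$, then likewise
$$\beta_k(Z_0)=n-\alpha_k(Z)\ge n+1-k,$$
and $w_k<0$. So $w_ks_k>0$ whenever $s_k\ne0$, and $[Z]$ is stable by Proposition 2.1.

Suppose that $Z$ leans left somewhere, and take the smallest such $k$. Then $\alpha_{k-1}<\alpha_k$, so $t_k=0$ by (2.1). Let $\mathbf s=-\mathbf e_k$, where $\mathbf e_k$ is the $k$-th unit vector. On the base, $\lambda_{\mathbf s}$ changes only
$$(t_k,t_{k+1})\mapsto(\tau^{-1}t_k,\ \tau t_{k+1}),$$
so the limit $Z_0$ exists. It still leans left at $k$, because $\{u_k=0\}$ is closed and invariant. Hence $\mu=-w_k<0$.

If $Z$ leans right somewhere, take the largest such $k$. Then $\beta_{k+1}<\beta_k$, so $t_{k+1}=0$. Now the limit exists for $\mathbf s=\mathbf e_k$ and leans right at $k$, so $\mu=w_k<0$. ∎

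## 3. The quotients

### 3.1. Projectivity and properness

We use two general facts in the setting of Section 2.1.

* The GIT quotient of $Y$ is projective over $\operatorname{Spec}R^G$, and it is a universal geometric quotient on the stable locus [GHH15, Thm. 2.5 and Prop. 2.6].
* In characteristic zero, $[Y^s/G]$ is a separated Deligne–Mumford stack of finite type. Its morphism to $Y^s/G$ is proper and makes $Y^s/G$ its coarse moduli space; see [MFK, Cor. 2.5] and [Vis, (2.11), (7.17)].

*Proof of Theorem 0.2.* The ring $\mathscr O(C[n])$ is free over $\mathscr O(C)$ on the monomials in the $t_i$ not divisible by $t_1\cdots t_{n+1}$. Among these only $1$ is invariant, so the ring of invariants is $\mathscr O(C)$. By Theorem 0.1, the stable and semi-stable loci of $\mathbf H^n$ agree. The two facts above now give all the assertions. ∎

### 3.2. Comparison with Li–Wu

We recall the Li–Wu stack from [LW] and [Li13], in the form used in [GHH19, §3.2]. An *expanded degeneration* over a $C$-scheme $T$ is a family $W\to T$, with a map to $X$, presented étale locally as $\xi^*X[m]$ for a $C$-morphism $\xi\colon T\to C[m]$. The *arrows*, including the transition maps between presentations, are the isomorphisms which are locally composed of
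$$\xi^*X[m]\to(\sigma\xi)^*X[m]\quad(\sigma\in G[m](T)),\qquad \xi^*X[m]=(\iota_J\xi)^*X[m'],\tag{3.1}$$
and their inverses.

A finite subscheme $Z\subset X[m]_0$ with ideal $\mathscr J_Z$ is *Li–Wu stable* if its stabilizer in $G[m]$ is finite and $\mathscr J_Z\otimes\mathscr O_E\to\mathscr O_E$ is injective for each component $E$ of the double locus. No condition is imposed over $C\setminus\{0\}$. The stack $\mathcal I^n_{\mathfrak X/\mathfrak C}$ parametrizes pairs $(W,Z)$, where $Z\subset W$ is finite and flat of degree $n$ over $T$, with Li–Wu stable geometric fibres.

The next description is well known, and we include its proof for completeness.

**Lemma 3.1.** *A finite subscheme $Z\subset X[m]_0$ is Li–Wu stable if and only if it has smooth support and meets each of $\Delta^1,\dots,\Delta^m$.*

*Proof.* The injectivity condition says that $\operatorname{Tor}_1(\mathscr O_Z,\mathscr O_E)=0$, which holds if $Z$ avoids $E$. Suppose that $P\in Z\cap E$. In the local ring $R$ of the fibre at $P$, the ideal of $E$ is $(u,v)\cong R/v\oplus R/u$, where $uv=0$. With $M=\mathscr O_{Z,P}$, the Tor group at $P$ is the kernel of
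$$M/vM\oplus M/uM\xrightarrow{(u,v)}M.$$
Since $uv=0$, we have $\dim uM+\dim vM\le\dim M$, so the source has dimension at least $\dim M$. The map is not surjective, hence not injective.

Now let $Z$ have smooth support. If it misses an inner member $\Delta^j$, it is fixed by the $j$-th factor of $G[m]$. If it meets $\Delta^j$, then $\tau_j$ takes only finitely many values on the stabilizer, which permutes the support of $Z$. ∎

Objects of $\mathcal I^n_{X/C}$ are locally pairs $(\xi,Z)$, where $\xi\colon T\to C[n]$ and $Z\subset\xi^*X[n]$ is a flat family with GIT stable fibres. Arrows are elements of $G[n](T)$ carrying one pair to another. Stability commutes with field extension [MFK, Prop. 1.14], so Theorem 0.1 applies to all geometric fibres. The inner entries of $\mathbf v_{\mathbf a}$ are positive, and so Lemma 3.1 gives the natural morphism
$$f\colon\mathcal I^n_{X/C}\to\mathcal I^n_{\mathfrak X/\mathfrak C},\qquad(\xi,Z)\mapsto(\xi^*X[n],Z).$$

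Fix a geometric point $z$ of $T$ over $0\in C$. From now on we freely replace $T$ by étale neighbourhoods of $z$. Given $\xi\colon T\to C[m]$, let $I$ index the $r$ coordinates vanishing at $z$. The other coordinates are units, so we can write
$$\xi=\sigma\cdot\iota_I\eta,\qquad\sigma\in G[m](T),\quad\eta\colon T\to C[r-1],\quad\eta(z)=0.$$
Indeed, take $\sigma_i=t_i(\xi)$ for $i\notin I$, and choose the remaining entries so that the product is $1$. We call this a *reduction* of $\xi$. It identifies $\xi^*X[m]$ with $\eta^*X[r-1]$.

**Lemma 3.2.** *Let $\xi=\sigma\cdot\iota_I\eta$ and $\xi'=\sigma'\cdot\iota_{I'}\eta'$ be reductions. Given an arrow $\xi^*X[m]\to\xi'^*X[m']$, we have $|I|=|I'|=r$. Near $z$, the induced map $\eta^*X[r-1]\to\eta'^*X[r-1]$ is the action of some $\rho\in G[r-1](T)$ with $\rho\eta=\eta'$.*

*Proof.* It suffices to treat the two kinds of arrows in (3.1). If the arrow is the action of $g\in G[m](T)$, then $I=I'$, and $\sigma'^{-1}g\sigma$ carries $\iota_I\eta$ to $\iota_I\eta'$. Its entries outside $I$ must therefore be $1$, so it equals $\iota_I(\rho)$ for a suitable $\rho$. The case $g=1$ shows that the assertion does not depend on the reductions chosen.

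If $\xi'=\iota_J\xi$, we may thus use the reduction $\xi'=\iota_J(\sigma)\cdot\iota_J\iota_I\eta$, and take $\rho=1$. ∎

*Proof of Theorem 0.3.* Over $C\setminus\{0\}$ both stacks are the relative Hilbert scheme of $X$. It remains to show that, near $z$, objects lift through $f$ and arrows lift uniquely.

*Objects lift.* After reduction, a Li–Wu object has the form $Z\subset\eta^*X[r-1]$ with $\eta(z)=0$. Let $(d_0,\dots,d_r)$ be the numerical support of $Z_z$, and put
$$a_j=1+d_0+\dots+d_{j-1}\qquad(1\le j\le r).\tag{3.2}$$
By Lemma 3.1 these numbers increase strictly, so they form a subset $I\subset[n+1]$ with $r$ elements. By Theorem 0.1, the pair $(\iota_I\eta,Z)$ is GIT stable at $z$, and hence near $z$. This is the required lift.

*Arrows lift.* Consider an arrow between the images of $(\xi,Z)$ and $(\xi',Z')$. Choose reductions, and let $\rho$ be as in Lemma 3.2. Since $\rho(z)$ preserves each $\Delta^j$, the subschemes $Z_z$ and $Z'_z$ have the same numerical support. Both are GIT stable, so $I$ and $I'$ are both given by (3.2) and are equal. The arrow is then the action of $\sigma'\iota_I(\rho)\sigma^{-1}\in G[n](T)$.

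*The lift is unique.* Suppose that $g\in G[n](T)$ fixes $(\xi,Z)$ and acts trivially on $\xi^*X[n]$. A balanced subscheme has $\alpha_k+\beta_k<n$ for every $k\in[n]$. Hence the open subscheme $\{u_kv_k\ne0\}$ of $Z$ is faithfully flat over $T$. On it, $g$ multiplies the invertible section $u_k/v_k$ by $\tau_k(g)$. So $\tau_k(g)=1$ for all $k$, and $g=1$.

Thus $f$ is fully faithful and locally essentially surjective, and so it is an isomorphism of stacks. ∎

## 4. Example

Let $n=2$. A subscheme is balanced when
$$\alpha_1=0,\qquad\alpha_2\le1,\qquad\beta_1\le1,\qquad\beta_2=0.$$
Take a fibre with $t_1\ne0$ and $t_2=t_3=0$. Let $Z$ be a subscheme with smooth support lying entirely on the inserted member $\Delta^1$. It may be reduced or not, and it is Li–Wu stable in either case.

Here $v_1$ vanishes identically on $Z$, so $\beta_1=2$ and $Z$ leans right at $1$. The proof of Theorem 2.5 selects $\mathbf s=(1,0)$. For the limit, Lemma 2.4 has $J_1=0$, so $\mu=-2\ell$ and $Z$ is unstable.

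The numerical support of $Z$ is $(0,2,0)$, and (3.2) gives $I=\{1,3\}$. The same subscheme becomes stable when it is placed in the isomorphic fibre with $t_1=t_3=0$ and $t_2=1$. There all four of the numbers above are zero.
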